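\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ga}{\gamma}
\newcommand{\tga}{\tilde\gamma}
\newcommand{\rin}{r_{\mathrm{in}}}
\newcommand{\ein}{e_{\mathrm{in}}}
\newcommand{\av}[1]{\langle #1\rangle_t}

\title[An elementary proof of the hydrodynamic limit]
{An elementary proof of the hydrodynamic limit for a chain with thermal and
mechanical boundary forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrodynamic limit; harmonic chain; velocity flips; virial identity}
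\subjclass[2020]{82C70; 60K35}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Komorowski, Olla and Simon on the
diffusive limit of stretch and energy in a harmonic chain with random velocity
flips, two Langevin thermostats and a boundary tension. The proof uses the
linearity of the dynamics and a few identities between quadratic polynomials.
It needs no entropy estimates, Wigner functions or resolvent bounds. The
hypotheses on the initial law are weakened, and the energy profile is shown to
converge at each fixed time.
\end{abstract}

\maketitle

\section{Introduction}

A hydrodynamic limit derives closed equations for the conserved quantities of a
large particle system, observed on long scales of space and time (see
\cite{KL}). The unpinned harmonic chain with random sign changes of the
velocities is a basic example in which two such quantities, the stretch $r$
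and the energy $e$, evolve on the same diffusive scale. The limiting system is
\begin{equation}\label{system}
\partial_t r=\frac1{2\ga}\,\partial_{uu}r,\qquad
\partial_t e=\frac1{4\ga}\,\partial_{uu}\Big(e+\frac{r^2}{2}\Big).
\end{equation}
For the periodic chain it was derived in \cite{KOS18} by means of Wigner
distributions.

The open chain, with a thermostat at each end and a tension at one of them, is
harder because its total energy is not conserved. Its stationary state was
studied in \cite{BO11}, and its hydrodynamic limit was proved by Komorowski,
Olla and Simon in \cite{KOS21}. That proof has three substantial parts:
Fourier--Laplace estimates for the averaged dynamics, an entropy production
bound that controls the energy and the boundary terms, and an analysis of
Fourier--Wigner functions that yields equipartition of energy. In \cite{KOS24}
the same authors treat a periodically forced chain with one thermostat. There
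they keep the entropy hypothesis and resolve the full covariance matrix in
place of the Wigner functions. Wigner functions are also the tool of the recent
law of large numbers for the pinned periodic chain \cite{KOS26}.

This article proves the three limit theorems of \cite{KOS21} without these
tools, and under fewer hypotheses. The argument rests on three observations.

First, the dynamics is linear once the flip times are given. The contribution
of the thermostats can then be separated from the rest, and its variance is at
most $\max(T_-,T_+)$ per degree of freedom. The remaining gain of energy is the
work of the tension, which is $\tau$ times the displacement of the last
particle. This bounds the energy.

Second, only one combination of second moments is needed at each endpoint. Up
to negligible terms, it equals the desired boundary value plus a fixed multiple
of the energy current. Summing the fluctuation-dissipation relation along the
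chain then shows that this current is small.

Third, a virial identity expresses the difference between potential and kinetic
energy through the squares of the particle positions. The rescaled positions
converge strongly, by a martingale estimate and the energy bound. This gives
equipartition and identifies the nonlinear term of \eqref{system} at once.

Several ingredients come from earlier work. The fluctuation-dissipation
relation \eqref{FD}, a variant of \eqref{pp}, and the use of $p_0r_1$ and
$p_nr_n$ at the endpoints are in \cite{KOS21}. Bounding the current by summing
such a relation is also done there, and goes back at least to \cite{BO05}.
Virial identities are classical, and the idea of controlling this chain through
the fluctuations of its positions is due to \cite{KOS24}. In that paper their
smallness is assumed at time zero and propagated with the covariance matrix.
The computation \eqref{lyap} is a form of the usual covariance equation for
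linear Langevin systems (see \cite{RLL}), used here conditionally on the flips.
Our contribution is to close the argument with these elementary means alone.
All identities and estimates for the chain are proved below.

Section \ref{sec:prelim} defines the model and Section \ref{sec:results} states
the theorems. Section \ref{sec:outline} formulates four auxiliary propositions,
from which the theorems are deduced in Section \ref{sec:proofs}. The
propositions are proved in Sections \ref{sec:energy}--\ref{sec:virial}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The open chain}
Fix $\ga,\tga,T_-,T_+>0$ and a tension $\tau\in\R$. For $n\ge2$ let
$\I_n=\{0,\dots,n\}$, and let $\I=[0,1]$. A configuration is a vector of
stretches and momenta
\[
z=(r_1,\dots,r_n,p_0,\dots,p_n)\in\R^{2n+1},
\]
completed by the conventions $r_0=0$ and $r_{n+1}=\tau$. The energy at
$x\in\I_n$ is $\En_x=(p_x^2+r_x^2)/2$, so that $\sum_x\En_x=|z|^2/2$. Put
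$T_0=T_-$, $T_n=T_+$ and
\[
\tga_x=\tga\,\mathbf 1_{\{0,n\}}(x),\qquad \Gamma_x=2\ga+\tga_x .
\]
In the diffusive time scale the dynamics is
\begin{equation}\label{dyn}
\begin{aligned}
\mathrm d r_x&=n^2(p_x-p_{x-1})\dd t, &&1\le x\le n,\\
\mathrm d p_x&=n^2(r_{x+1}-r_x-\tga_xp_x)\dd t
 -2p_x(t^-)\dd\mathcal N_x(\ga n^2t)+n\sqrt{2\tga_xT_x}\dd w_x, &&0\le x\le n.
\end{aligned}
\end{equation}
Terms containing $\tga_x$ are absent in the bulk. The $\mathcal N_x$ are
Poisson processes of rate one and $w_0,w_n$ are standard Wiener processes. They
are independent of each other and of $z(0)$, which is square integrable. This
is the model of \cite{KOS21}.

We also follow the positions
\begin{equation}\label{q}
q_x(t)=\sum_{y=1}^x r_y(0)+n^2\int_0^tp_x(s)\dd s,\qquad x\in\I_n .
\end{equation}
They satisfy $r_x=q_x-q_{x-1}$ for $1\le x\le n$ at all times.

Write $n^2\A$ for the generator. On linear functions,
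\begin{equation}\label{rule1}
\A q_x=p_x,\qquad \A r_x=p_x-p_{x-1},\qquad \A p_x=r_{x+1}-r_x-\Gamma_xp_x .
\end{equation}
On a product of two of these variables $\A$ obeys the Leibniz rule, with the
single exception
\begin{equation}\label{rule2}
\A p_x^2=2p_x(r_{x+1}-r_x)+2\tga_x(T_x-p_x^2).
\end{equation}
Every identity involving $\A$ below follows from these rules.

\subsection{Notation}
A bar denotes expectation, as in $\bar p_x(t)=\E p_x(t)$. For a function $F$ of
the stretches, momenta and positions we set
\[
\av F=\int_0^t\E F(s)\dd s .
\]
Since \eqref{dyn} is linear, second moments are locally bounded in time for
each $n$. Hence, for every polynomial $F$ of degree at most two,
\begin{equation}\label{dynkin}
\av{\A F}=n^{-2}\big(\E F(t)-\E F(0)\big).
\end{equation}

We fix an arbitrary time horizon $t_*$. The constants in $\lesssim$ and
$O(\cdot)$ are independent of $n$, of the site $x$ and of $t\in[0,t_*]$. They
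may depend on a test function. For $G:\I\to\R$ we write $G_x=G(x/n)$. The space
$C_0(\I)$ consists of the continuous functions that vanish at $0$ and $1$, with
the supremum norm. Finally, $h=1/(n+1)$ and $I_x=[xh,(x+1)h)$.

\section{Hydrodynamic limits: the main results}\label{sec:results}

\subsection{Profiles of the averages}
Let $\bar r^{(n)}(t,\cdot)$, $\bar p^{(n)}(t,\cdot)$ and
$\bar\En^{(n)}(t,\cdot)$ be the step functions equal to $\bar r_x(t)$,
$\bar p_x(t)$ and $\bar\En_x(t)$ on $I_x$, $x\in\I_n$. The following hypothesis
is in force throughout.

\begin{assumption}\label{A1}
We have $\E|z(0)|^2\lesssim n$, and there is $\rin\in L^2(\I)$ such that
\[
\lim_{n\to\infty}\frac1n\sum_{x\in\I_n}G_x\bar r_x(0)=\int_\I G\,\rin\dd u,
\qquad G\in C^\infty(\I).
\]
\end{assumption}

\subsection{Convergence of the stretch and momentum}
Let $r$ solve the first equation of \eqref{system} with
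\[
r(t,0)=0,\qquad r(t,1)=\tau,\qquad r(0,\cdot)=\rin .
\]
Explicitly, $r=\partial_uQ$, where
\begin{equation}\label{Q}
Q(t,u)=\frac{\tau u^2}2+\frac{\tau t}{2\ga}
+\sum_{k\ge0}c_k\,e^{-\pi^2k^2t/(2\ga)}\cos(\pi ku)
\end{equation}
and the $c_k$ are fixed by $Q(0,u)=\int_0^u\rin$. The function $Q$ is smooth
for $t>0$, belongs to $C([0,\infty);H^1(\I))$, and satisfies
\begin{equation}\label{Qeq}
2\ga\,\partial_tQ=\partial_{uu}Q,\qquad
\partial_uQ(t,0)=0,\qquad\partial_uQ(t,1)=\tau .
\end{equation}

\begin{theorem}[Stretch and momentum]\label{T1}
Under Assumption \ref{A1}, for every $t\ge0$ the profile
$\bar r^{(n)}(t,\cdot)$ converges to $r(t,\cdot)$ weakly in $L^2(\I)$, and
$\int_0^t\|\bar p^{(n)}(s,\cdot)\|_{L^2(\I)}^2\dd s\lesssim n^{-2}$.
\end{theorem}

\begin{theorem}[Mechanical energy]\label{T2}
Under Assumption \ref{A1}, for every $t>0$ and $G\in L^1([0,t];C_0(\I))$,
\[
\lim_{n\to\infty}\int_0^t\!\!\int_\I G\,\big(\bar r^{(n)}\big)^2\dd u\dd s
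=\int_0^t\!\!\int_\I G\,r^2\dd u\dd s .
\]
\end{theorem}

\subsection{Convergence of the energy}
For the total energy we also need a law of large numbers for the initial
stretch.

\begin{assumption}\label{A2}
For every $G\in C^\infty(\I)$, the variance of $n^{-1}\sum_xG_xr_x(0)$ tends to
zero.
\end{assumption}

Given $\ein\in L^1(\I)$, let $e$ solve the second equation of \eqref{system}
with
\[
e(t,0)=T_-,\qquad e(t,1)=T_++\frac{\tau^2}2,\qquad e(0,\cdot)=\ein .
\]
This means that $e\in C([0,\infty);L^1(\I))$ and that, for every
$\phi\in C^2(\I)\cap C_0(\I)$,
\begin{equation}\label{weak}
4\ga\int_\I\phi\,\big(e(t)-\ein\big)\dd u
=\int_0^t\!\!\int_\I\phi''\Big(e+\frac{r^2}2\Big)\dd u\dd s
+t\big[\phi'(0)T_--\phi'(1)(T_++\tau^2)\big].
\end{equation}
The solution is unique, since \eqref{weak} determines its sine coefficients. It
equals $\Theta+r^2/2$, where $\Theta$ is the Duhamel solution of
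$4\ga\,\partial_t\Theta=\partial_{uu}\Theta+2(\partial_ur)^2$ with boundary
values $T_\pm$ and initial value $\ein-\rin^2/2$. The source term is integrable
on $[0,t]\times\I$ by \eqref{Q}.

\begin{theorem}[Total energy]\label{T3}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that
\[
\lim_{n\to\infty}\frac1n\sum_{x\in\I_n}G_x\bar\En_x(0)=\int_\I G\,\ein\dd u,
\qquad G\in C^\infty(\I).
\]
Then, for every $t\ge0$ and $G\in C_0(\I)$,
\begin{equation}\label{fixed}
\lim_{n\to\infty}\int_\I G(u)\,\bar\En^{(n)}(t,u)\dd u=\int_\I G(u)\,e(t,u)\dd u .
\end{equation}
Moreover, for every $t>0$ and $G\in L^1([0,t];C_0(\I))$,
\begin{equation}\label{integrated}
\lim_{n\to\infty}\int_0^t\!\!\int_\I G\,\bar\En^{(n)}\dd u\dd s
=\int_0^t\!\!\int_\I G\,e\dd u\dd s .
\end{equation}
\end{theorem}

\begin{remark}
These statements contain the three theorems of \cite[Section 3]{KOS21}. The
principal one is \eqref{integrated} for test functions that are $C^2$ in space.
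Assumption \ref{A1} is part of the hypotheses there. Assumption \ref{A2}
follows from the hypothesis
$\sum_{x,y}\mathrm{Cov}(r_x(0),r_y(0))^2\lesssim n$ made there: by the
Cauchy--Schwarz inequality the variance in question is then $O(n^{-1/2})$.

We do not use the entropy bound, the existence of a smooth initial density, the
two covariance bounds involving momenta, or any regularity of the initial
profiles. Nor do we use the uniform bound on the discrete Fourier transform of
the initial averages. Removing it matters: with the normalization of the arXiv
version of \cite{KOS21}, Parseval's identity turns that bound into
$\sum_x\bar r_x(0)^2\lesssim1$, which forces $\rin=0$.
\end{remark}

\section{Outline of the proof and equipartition}\label{sec:outline}

\subsection{Consequences of Assumption \ref{A1}}
Everything else depends on the following bounds, proved in Section
\ref{sec:energy}.

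\begin{proposition}[Energy bound]\label{P:energy}
We have
\[
\E|z(t)|^2\lesssim n,\qquad \E\max_{x\in\I_n}q_x^2(t)\lesssim n^2,\qquad
\int_0^t\sum_{x\in\I_n}\bar p_x^2(s)\dd s\lesssim\frac1n .
\]
\end{proposition}

Together with \eqref{dynkin}, the first bound shows that for polynomials $F$ in
$z$ of degree at most two,
\begin{equation}\label{small}
|F|\lesssim1+|z|^2\quad\Longrightarrow\quad\av{\A F}=O(1/n).
\end{equation}
It also allows us to pass freely between $n^{-1}\sum_xG_x\bar\En_x$ and
$\int G\,\bar\En^{(n)}$ for continuous $G$, and likewise for the other
profiles.

The energy is locally conserved:
\begin{equation}\label{cons}
\A\En_x=j_{x-1}-j_x,\qquad x\in\I_n,
\end{equation}
where $j_x=-p_xr_{x+1}$ for $0\le x\le n-1$, and
\begin{equation}\label{jb}
j_{-1}=\tga(T_--p_0^2),\qquad j_n=\tga(p_n^2-T_+)-\tau p_n .
\end{equation}
Set
\[
V_x=r_x^2+p_xp_{x-1},\qquad g_x=p_x(r_x+r_{x+1})-\ga p_x^2 .
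\]
For $1\le x\le n-1$, the rules \eqref{rule1}--\eqref{rule2} give
\[
\A\big(p_x(r_x+r_{x+1})\big)=V_{x+1}-V_x-2\ga p_x(r_x+r_{x+1}),\qquad
\A p_x^2=2p_x(r_{x+1}-r_x).
\]
Combining them, we obtain the fluctuation-dissipation relation
\begin{equation}\label{FD}
4\ga j_x=V_x-V_{x+1}+\A g_x,\qquad 1\le x\le n-1 .
\end{equation}
The next result, proved in Section \ref{sec:boundary}, supplies its boundary
values.

\begin{proposition}[Boundary estimates]\label{P:boundary}
We have
\[
\av{j_0}=O(1/n),\qquad\av{V_1}=tT_-+O(1/n),\qquad
\av{V_n}=t(T_++\tau^2)+O(1/n).
\]
\end{proposition}

\subsection{Positions and equipartition}
Let $Q_n(t,\cdot)$ be the random step function equal to $hq_x(t)$ on $I_x$. The
last two propositions are proved in Sections \ref{sec:positions} and
\ref{sec:virial}.

\begin{proposition}[Convergence of the positions]\label{P:positions}
For every $t\ge0$, $\|\E Q_n(t)-Q(t)\|_{L^2(\I)}\to0$. If Assumption \ref{A2}
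holds, then also $\E\|Q_n(t)-Q(t)\|^2_{L^2(\I)}\to0$.
\end{proposition}

\begin{proposition}[Equipartition]\label{P:equi}
For every $t\ge0$ and $G\in C_0(\I)$,
\begin{align}
\lim_{n\to\infty}\frac1n\sum_{x=1}^{n-1}G_x\av{p_xp_{x-1}}&=0,\label{eq1}\\
\lim_{n\to\infty}\frac1n\sum_{x=1}^{n-1}G_x\int_0^t(\bar r_x^2-\bar p_x^2)\dd s
&=\int_0^t\!\!\int_\I G\,r^2\dd u\dd s .\label{eq2}
\end{align}
If Assumption \ref{A2} holds, then also
\begin{equation}\label{eq3}
\lim_{n\to\infty}\frac1n\sum_{x=1}^{n-1}G_x\av{r_x^2-p_x^2}
=\int_0^t\!\!\int_\I G\,r^2\dd u\dd s .
\end{equation}
\end{proposition}

The difference of \eqref{eq3} and \eqref{eq2} says that the fluctuating energy
is shared equally between stretches and momenta.

\section{Proofs of the limit theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{T1}}
The momentum estimate is the last bound of Proposition \ref{P:energy}. The
first bound shows that $\bar r^{(n)}(t,\cdot)$ is bounded in $L^2(\I)$, so it
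suffices to test against $G\in C_c^\infty(0,1)$. For large $n$, summation by
parts and Proposition \ref{P:positions} give
\[
h\sum_xG_x\bar r_x(t)=-\sum_x(G_{x+1}-G_x)\,h\bar q_x(t)
\longrightarrow-\int_\I G'\,Q(t)\dd u=\int_\I G\,r(t)\dd u. \qed
\]

\subsection{Proof of Theorem \ref{T2}}
By \eqref{eq2} and the last bound of Proposition \ref{P:energy}, the claim holds
for the test functions $\mathbf 1_{[0,t']}(s)G(u)$ with $t'\le t$ and
$G\in C_0(\I)$. Their linear span is dense in $L^1([0,t];C_0(\I))$. The norms
$\|\bar r^{(n)}(s)\|_{L^2}$ and $\|r(s)\|_{L^2}$ are bounded uniformly in $n$
and $s\le t$, so the claim extends to the whole space. \qed

\subsection{Proof of Theorem \ref{T3}}
Fix $k\ge1$ and let $\phi(u)=\sin(\pi ku)$, $\lambda=\pi^2k^2$. Put
\[
y_n(t)=\frac1n\sum_x\phi_x\bar\En_x(t),\qquad y(t)=\int_\I\phi\,e(t)\dd u,
\qquad a_x=n(\phi_{x+1}-\phi_x).
\]
Since $\phi_0=\phi_n=0$, equations \eqref{dynkin} and \eqref{cons} give
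\[
y_n(t)-y_n(0)=\sum_{x=0}^{n-1}a_x\av{j_x}.
\]
The term $x=0$ is $O(1/n)$ by Proposition \ref{P:boundary}. In the other terms
we insert \eqref{FD}, apply \eqref{small} to $F=\sum_{x=1}^{n-1}a_xg_x$, and sum
by parts:
\[
4\ga\big(y_n(t)-y_n(0)\big)=a_0\av{V_1}-a_{n-1}\av{V_n}
+\sum_{x=1}^{n-1}(a_x-a_{x-1})\av{V_x}+O(1/n).
\]
By Proposition \ref{P:boundary}, the first two terms add up to
\[
t\big[\phi'(0)T_--\phi'(1)(T_++\tau^2)\big]+O(1/n).
\]
In the sum we have $a_x-a_{x-1}=-\lambda\phi_x/n+O(n^{-3})$ and
$\sum_x|\av{V_x}|\lesssim n$. Also
\[
V_x=\En_x+\tfrac12(r_x^2-p_x^2)+p_xp_{x-1}.
\]
By \eqref{eq1} and \eqref{eq3}, the sum therefore equals
\[
-\lambda\int_0^ty_n(s)\dd s-\frac\lambda2\int_0^t\!\!\int_\I\phi\,r^2\dd u\dd s,
\]
up to an error that is bounded on $[0,t_*]$ and tends to zero for each $t$. We
subtract \eqref{weak} and use $y_n(0)\to y(0)$. This gives
\[
|y_n(t)-y(t)|\le\varepsilon_n(t)+\frac{\lambda}{4\ga}\int_0^t|y_n(s)-y(s)|\dd s,
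\]
where $\varepsilon_n\to0$ pointwise and boundedly. Gronwall's lemma and
dominated convergence yield $y_n(t)\to y(t)$.

By Fej\'er's theorem applied to odd extensions, sine polynomials are dense in
$C_0(\I)$. Since $\|\bar\En^{(n)}(t)\|_{L^1}\lesssim1$, we obtain \eqref{fixed}.
Then \eqref{integrated} follows by dominated convergence in time. \qed

\section{The energy bound}\label{sec:energy}

This section proves Proposition \ref{P:energy}.

\subsection{The contribution of the thermostats}
Let $\mathbf e_x\in\R^{2n+1}$ be the unit vector of the coordinate $p_x$, and
let $\Pi$ be the orthogonal projection onto the span of $\mathbf e_0$ and
$\mathbf e_n$. Between flips, \eqref{dyn} reads
\[
\mathrm dz=n^2\big((J-\tga\Pi)z+\tau\mathbf e_n\big)\dd t
+n\sum_{x=0,n}\sqrt{2\tga T_x}\,\mathbf e_x\dd w_x ,
\]
where the matrix $J$ is antisymmetric. Each flip multiplies $z$ by an
orthogonal matrix.

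Condition on $z(0)$ and on all the Poisson processes. Let $U(t,s)$ be the
propagator, flips included, of the homogeneous equation with $\tau=T_\pm=0$.
Then $z=z'+z''$, where $z'$ solves \eqref{dyn} with $T_\pm=0$ and $z'(0)=z(0)$,
and
\[
z''(t)=n\sum_{x=0,n}\sqrt{2\tga T_x}\int_0^tU(t,s)\mathbf e_x\dd w_x(s).
\]
Under the conditioning, $z'$ and $U$ are deterministic and $z''$ is a centered
Wiener integral. Hence
\[
\E z'=\bar z,\qquad \E|z|^2=\E|z'|^2+\E|z''|^2 .
\]

Let $\|\cdot\|$ be the Hilbert--Schmidt norm. The function
$s\mapsto\|U(t,s)\|^2$ is continuous at the flips. Between them
$\partial_sU=-n^2U(J-\tga\Pi)$, so that
\begin{equation}\label{lyap}
\partial_s\|U(t,s)\|^2=2\tga n^2\,\|U(t,s)\Pi\|^2 .
\end{equation}
Put $T=\max(T_-,T_+)$. The It\^o isometry and \eqref{lyap} give
\[
\E|z''(t)|^2\le T\,\E\int_0^t2\tga n^2\|U(t,s)\Pi\|^2\dd s
\le T\,\|U(t,t)\|^2=(2n+1)T .
\]
The norm of $z'$ is also unchanged by flips, and between them
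$\frac{\mathrm d}{\mathrm dt}|z'|^2\le2n^2\tau p_n'$. Taking expectations and
using \eqref{q}, we conclude that
\begin{equation}\label{work}
\E|z(t)|^2\le\E|z(0)|^2+(2n+1)T+2\tau\big(\bar q_n(t)-\bar q_n(0)\big).
\end{equation}

\subsection{The work of the tension}
By \eqref{dyn} and \eqref{q}, for $x\in\I_n$,
\begin{equation}\label{balance}
\big[p_x+\Gamma_xq_x\big]_0^t=n^2\int_0^t(r_{x+1}-r_x)\dd s+M_x(t),
\end{equation}
where
\[
M_x(t)=-2\int_0^tp_x(s^-)\big(\mathrm d\mathcal N_x(\ga n^2s)-\ga n^2\dd s\big)
+n\sqrt{2\tga_xT_x}\,w_x(t).
\]
These martingales are centered and mutually orthogonal, with
\begin{equation}\label{M}
\E M_x^2(t)=n^2\av{4\ga p_x^2+2\tga_xT_x}.
\end{equation}
Let $S=\sum_x(p_x+\Gamma_xq_x)$. Summing \eqref{balance} gives
\begin{equation}\label{S}
S(t)=S(0)+n^2\tau t+\sum_xM_x(t).
\end{equation}
Since $|q_x(0)|\le\sqrt n\,|z(0)|$, we have $|\bar q_n(0)|\lesssim n$ and
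$\E S^2(0)\lesssim n^4$.

Any two positions differ by at most $\sqrt n\,|z|$. So each of them is within
that distance of the weighted average $\sum_x\Gamma_xq_x/\sum_x\Gamma_x$. As
$\sum_x\Gamma_x\ge2\ga n$ and $|\sum_xp_x|\le\sqrt{n+1}\,|z|$, it follows that
\begin{equation}\label{maxq}
\max_x|q_x|\lesssim\frac{|S|}n+\sqrt n\,|z| .
\end{equation}
This deterministic inequality also applies to the averaged configuration, for
which \eqref{S} gives $|\bar S(t)|\lesssim n^2$. Hence
$|\bar q_n(t)|\lesssim n+\sqrt n\,|\bar z(t)|$, and \eqref{work} becomes
\[
\E|z(t)|^2\lesssim n+\big(n\,\E|z(t)|^2\big)^{1/2}.
\]
This proves $\E|z(t)|^2\lesssim n$. Now \eqref{M} yields
\begin{equation}\label{Mbound}
\sum_x\E M_x^2(t)\lesssim n^3 .
\end{equation}
Thus $\E S^2(t)\lesssim n^4$, and \eqref{maxq} gives the second bound of the
proposition. Finally, the averages solve the linear system given by
\eqref{rule1}, so
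\[
\tfrac12|\bar z(t)|^2+n^2\int_0^t\sum_x\Gamma_x\bar p_x^2\dd s
=\tfrac12|\bar z(0)|^2+\tau\big(\bar q_n(t)-\bar q_n(0)\big)\lesssim n .
\]
This proves the third bound. \qed

\section{Boundary estimates}\label{sec:boundary}

This section proves Proposition \ref{P:boundary}. Write $F\simeq F'$ when
$\av{F-F'}=O(1/n)$. Applying \eqref{small} to partial sums of the $\En_x$ and
using \eqref{cons}, we get
\begin{equation}\label{jconst}
j_x\simeq j_0\qquad\text{uniformly in }-1\le x\le n .
\end{equation}
Next, $\av{p_n}=n^{-2}(\bar q_n(t)-\bar q_n(0))$, so $p_n\simeq0$. Put
$\Gamma=2\ga+\tga$. Since $\A p_n=\tau-r_n-\Gamma p_n$, we also have
$r_n\simeq\tau$. By \eqref{jb} and \eqref{jconst},
\[
p_0^2\simeq T_--j_0/\tga,\qquad p_n^2\simeq T_++j_0/\tga .
\]
Now use the two identities
\[
\A(p_0r_1)=V_1-p_0^2+\Gamma j_0,\qquad
\A\Big(p_nr_n+\frac\Gamma2r_n^2\Big)=-V_n+p_n^2+\tau r_n+\Gamma j_{n-1}.
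\]
Their left-hand sides are $\simeq0$ by \eqref{small}. With
$\kappa=\Gamma+1/\tga>0$, we obtain
\begin{equation}\label{robin}
V_1\simeq T_--\kappa j_0,\qquad V_n\simeq T_++\tau^2+\kappa j_0 .
\end{equation}
Summing \eqref{FD} and applying \eqref{small} to $\sum_{x=1}^{n-1}g_x$ gives
$4\ga\sum_{x=1}^{n-1}j_x\simeq V_1-V_n$. By \eqref{jconst} and \eqref{robin},
this implies
\[
\big(4\ga(n-1)+2\kappa\big)\av{j_0}=O(1).
\]
Hence $j_0\simeq0$, and \eqref{robin} gives the other two estimates. \qed

\section{Dynamics of the positions}\label{sec:positions}

This section proves Proposition \ref{P:positions}. For $k\ge0$ let
$\widehat Q_n(t,k)=\int_\I Q_n(t,u)\cos(\pi ku)\dd u$, and define
$\widehat Q(t,k)$ in the same way. Put $\Phi_k(v)=\int_v^1\cos(\pi ku)\dd u$.
Since $q_x=q_0+r_1+\dots+r_x$,
\begin{equation}\label{coef}
\widehat Q_n(t,k)=hq_0(t)\Phi_k(0)+h\sum_{x=1}^nr_x(t)\Phi_k(xh).
\end{equation}
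For $k\ge1$ we have $\Phi_k(0)=0$ and $|\Phi_k|\le1/(\pi k)$. Proposition
\ref{P:energy} therefore gives
\[
\E\,\widehat Q_n(t,k)^2\le Ck^{-2},
\]
with $C$ independent of $n$ and $k$. By Parseval's identity and dominated
convergence, it suffices to treat each coefficient separately. Fix $k\ge0$ and
set $D_n(t)=\widehat Q_n(t,k)-\widehat Q(t,k)$. We must show that
$\E D_n(t)\to0$, and that $\E D_n^2(t)\to0$ under Assumption \ref{A2}.

At $t=0$ both claims follow from \eqref{coef} and the assumptions, because
$q_0(0)=0$ and $\widehat Q(0,k)=\int_\I\rin\Phi_k$. Replacing $h\Phi_k(xh)$ by
$\Phi_k(x/n)/n$ in \eqref{coef} costs only $O(1/n)$ in $L^2(\mathbb P)$.

For $t>0$ let $\chi_x=\int_{I_x}\cos(\pi ku)\dd u$, so that
$\widehat Q_n=h\sum_{x\in\I_n}\chi_xq_x$ and $|\chi_x|\le h$. These weights
satisfy
\[
\chi_{-1}=\chi_0,\qquad\chi_{n+1}=\chi_n,\qquad
\chi_{x+1}+\chi_{x-1}-2\chi_x=-\mu_n\chi_x,\qquad \mu_n=4\sin^2(\pi kh/2).
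\]
Two summations by parts then give
\[
\sum_{x\in\I_n}\chi_x(r_{x+1}-r_x)=\tau\chi_n-\mu_n\sum_{x\in\I_n}\chi_xq_x .
\]
Multiply \eqref{balance} by $h\chi_x$ and sum over $x$. The result is
\begin{equation}\label{mode}
2\ga\big[\widehat Q_n\big]_0^t
=n^2h\chi_n\,\tau t-n^2\mu_n\int_0^t\widehat Q_n\dd s+R_n(t),
\end{equation}
where
\[
R_n(t)=h\sum_x\chi_x\Big(M_x(t)-\big[p_x+\tga_xq_x\big]_0^t\Big).
\]
By orthogonality of the martingales, \eqref{Mbound} and Proposition
\ref{P:energy},
\[
\E R_n^2(t)\lesssim h^4(n^3+n^2)\lesssim1/n .
\]
Moreover $n^2h\chi_n\to(-1)^k$ and $n^2\mu_n\to\pi^2k^2$, while \eqref{Qeq}
gives
\[
2\ga\big[\widehat Q\big]_0^t=(-1)^k\tau t-\pi^2k^2\int_0^t\widehat Q\dd s .
\]
We subtract this from \eqref{mode} and use $\E\widehat Q_n^2\lesssim1$ to get
\[
D_n(t)=D_n(0)-\frac{\pi^2k^2}{2\ga}\int_0^tD_n(s)\dd s+\widetilde R_n(t),
\qquad\sup_{t\le t_*}\E\widetilde R_n^2(t)\to0 .
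\]
Gronwall's lemma, applied to $|\E D_n|$ and to $(\E D_n^2)^{1/2}$, proves the
two claims. \qed

\section{The virial identity and equipartition}\label{sec:virial}

This section proves Proposition \ref{P:equi}. By Proposition \ref{P:energy},
all the expressions in \eqref{eq1}--\eqref{eq3} are bounded by
$C\|G\|_\infty$, with $C$ independent of $n$ and $G$. We may thus assume that
$G\in C_c^\infty(0,1)$. For large $n$, the sums below then involve only bulk
sites, and summation by parts produces no boundary terms.

\subsection{Momentum correlations}
Let $W_x=p_xr_x+p_{x-1}r_{x+1}$. For $2\le x\le n-1$, the rules \eqref{rule1}
give
\begin{equation}\label{pp}
4\ga\,p_xp_{x-1}=W_x-W_{x-1}-\A\big(p_xp_{x-1}+r_xr_{x-1}\big).
\end{equation}
Multiply by $G_x/n$, sum over $x$ and apply $\av{\,\cdot\,}$. After summation
by parts, the terms in $W$ contribute $O(1/n)$, since $G_{x+1}-G_x=O(1/n)$ and
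$\sum_x|\av{W_x}|\lesssim n$. The last term contributes $O(n^{-2})$ by
\eqref{small}. This proves \eqref{eq1}.

\subsection{Potential and kinetic energy}
For $1\le x\le n-1$ we have
\begin{align*}
\A\big(p_xq_x+\ga q_x^2\big)&=p_x^2+q_x(r_{x+1}-r_x),\\
q_{x+1}^2+q_{x-1}^2-2q_x^2&=2q_x(r_{x+1}-r_x)+r_x^2+r_{x+1}^2 .
\end{align*}
Together they give the virial identity
\begin{equation}\label{virial}
\frac{r_x^2+r_{x+1}^2}2-p_x^2
=\frac{q_{x+1}^2+q_{x-1}^2-2q_x^2}2-\A\big(p_xq_x+\ga q_x^2\big).
\end{equation}
Again multiply by $G_x/n$, sum over $x$ and apply $\av{\,\cdot\,}$. On the left,
replacing $(r_x^2+r_{x+1}^2)/2$ by $r_x^2$ costs $O(1/n)$. On the right we sum
by parts twice and use \eqref{dynkin}. Proposition \ref{P:energy} gives
$\sum_x\E|p_xq_x|\lesssim n^2$ and $\sum_x\E q_x^2\lesssim n^3$. We obtain
\begin{equation}\label{virial2}
\frac1n\sum_xG_x\av{r_x^2-p_x^2}
=\frac1{2n^3}\sum_xG''\Big(\frac xn\Big)\av{q_x^2}
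-\frac{\ga}{n^3}\sum_xG_x\big[\E q_x^2\big]_0^t+O(1/n).
\end{equation}
Under Assumption \ref{A2}, Proposition \ref{P:positions} shows that
\[
\frac1{n^3}\sum_xH_x\,\E q_x^2(s)\longrightarrow\int_\I H\,Q^2(s)\dd u
\]
for each $s$ and each continuous $H$. The left side is bounded uniformly in $n$
and $s\le t$. The right side of \eqref{virial2} therefore tends to
\[
\frac12\int_0^t\!\!\int_\I G''Q^2\dd u\dd s-\ga\Big[\int_\I G\,Q^2\dd u\Big]_0^t .
\]
This equals $\int_0^t\!\int_\I G\,r^2\dd u\dd s$, because \eqref{Qeq} implies
\[
\tfrac12\partial_{uu}Q^2-\ga\,\partial_tQ^2=(\partial_uQ)^2=r^2 .
\]
We have proved \eqref{eq3}.

The identity \eqref{virial} uses only \eqref{rule1} and the Leibniz rule. It
therefore also holds for the averages $(\bar q,\bar r,\bar p)$, with
$n^{-2}\frac{\mathrm d}{\mathrm dt}$ in place of $\A$. The same computation, now
using the convergence of $\E Q_n$, gives \eqref{eq2} without Assumption
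\ref{A2}. \qed

\end{document}
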